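\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}

\def\be{\begin{equation}}
\def\ee#1{\label{#1}\end{equation}}
\def\Lg{\mathfrak{g}}
\def\Lm{\mathfrak{m}}
\def\La{\mathfrak{a}}
\def\Ls{\mathfrak{s}}
\def\Lc{\mathfrak{c}}
\def\CC{\mathbb{C}}
\def\om{\omega}
\def\lam{\lambda}
\def\Tr{\mathop{\mathrm{Tr}}}

\begin{document}
\note[A converse of the Tasaki-Crooks theorem]{A converse of the
Tasaki-Crooks quantum fluctuation theorem}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Tasaki-Crooks relation between the work statistics of a force protocol
and of its reverse is known to follow from an antiunitary time-reversal
symmetry. We prove that, conversely, its validity for all protocols and
temperatures implies such a symmetry if the system is driven by one force, if
it has finitely many states and is driven by two forces, or if its spectrum is
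nondegenerate at one value of arbitrarily many forces. For three forces the
converse is false: we construct a sixteen-state system that obeys the relation
for every protocol and has no antiunitary symmetry.
\end{abstract}

\pacs{05.30.-d, 05.70.Ln, 11.30.Er}

The work relations of Jarzynski and Crooks \cite{Ja,Cr} and their quantum
versions \cite{Ku,Ta} tie the statistics of a driven system to its equilibrium
free energies. Talkner and H\"anggi \cite{TH} obtained the quantum Crooks
relation from a symmetry of the characteristic function of work, describing
the backward process by the inverse of the forward propagator. In an
experiment one applies the forces in the reverse order instead.
Microreversibility guarantees that the two prescriptions agree \cite{AG,CHT},
and any antiunitary symmetry that persists throughout the protocol may replace
the usual time reversal \cite{Ca}. This condition is sufficient. Here we ask
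when it is also necessary.

Let a system with Hilbert space ${\cal H}$ be driven by $r$ classical forces
$\lam=(\lam^1,\dots,\lam^r)$, which vary in an open ball $\Lambda$ of any
size. Its Hamiltonian is
\be
H(\lam)=H_0+\sum_{a=1}^r\lam^aQ_a .
\ee{H}
We assume that the $H(\lam)$ are self-adjoint on a common domain and that
$Z(\lam)=\Tr e^{-\beta H(\lam)}$ is finite for all $\beta>0$. The $Q_a$ may be
unbounded. By the closed graph theorem they are bounded relative to $H(\lam)$.
The backward experiment is governed by a second family $H'(\lam)$ of the same
kind, on a space ${\cal H}'$. One may think of $H'=H$, or of the system in a
reversed magnetic field, but no connection between the families is assumed.

A {\it step protocol} starts at $\lam_0$, holds the values
$\lam_1,\dots,\lam_m$ for times $t_1,\dots,t_m\ge0$, and ends at $\lam_f$. It
is {\it cyclic} if $\lam_f=\lam_0$. With $\hbar=1$, the forward and backward
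propagators are
\be
\fl U=e^{-it_mH(\lam_m)}\cdots e^{-it_1H(\lam_1)},\qquad
U'=e^{-it_1H'(\lam_1)}\cdots e^{-it_mH'(\lam_m)} .
\ee{U}
The forward process starts in the Gibbs state of $H(\lam_0)$, and the work is
the difference between the results of a final and an initial energy
measurement. If $\Pi_E(\lam)$ projects onto the eigenspace of $H(\lam)$ with
energy $E$, the work has the probability density
\be
\fl p(w)=Z(\lam_0)^{-1}\sum_{E,F}e^{-\beta E}\,
\Tr[\Pi_F(\lam_f)U\Pi_E(\lam_0)U^\dagger]\;\delta(w-F+E).
\ee{p}
The backward density $p'(w)$ is formed in the same way from $U'$ and the Gibbs
state of $H'(\lam_f)$. The Tasaki-Crooks relation reads
\be
p(w)=e^{\beta(w-\Delta F)}\,p'(-w),\qquad
e^{-\beta\Delta F}=Z'(\lam_f)/Z(\lam_0),
\ee{TC}
and {\it microreversibility} means that there is one antiunitary operator
$\Theta:{\cal H}\to{\cal H}'$ with
\be
\Theta H(\lam)\Theta^{-1}=H'(\lam)\qquad\mbox{for all }\lam\in\Lambda .
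\ee{MR}
We shall deduce (\ref{MR}) from (\ref{TC}) in each of the following cases:
\begin{itemize}
\item[(i)] $r=1$;
\item[(ii)] $r=2$ and $\dim{\cal H}<\infty$;
\item[(iii)] $r$ is arbitrary and, for some $\lam\in\Lambda$, all eigenvalues
of $H(\lam)$ are simple.
\end{itemize}
The proof turns (\ref{TC}) into a trace identity for nested commutators,
extends this identity to arbitrary products, and then constructs $\Theta$.
Afterwards we give a counterexample with $r=3$.

We first combine the two experiments into one. Let $C$ be a complex
conjugation on ${\cal H}'$ and put
\be
K(\lam)=H(\lam)\oplus CH'(\lam)C=K_0+\sum_a\lam^aV_a .
\ee{K}
The eigenprojections of $K(\lam)$ are denoted by $P_E(\lam)$, with
$P_E(\lam)=0$ if $E$ is not an eigenvalue. Its propagator for the forward
protocol is ${\cal U}=U\oplus CU'^\dagger C$. All operators on
${\cal H}\oplus{\cal H}'$ considered below are block diagonal, and we write
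$\tau(A_1\oplus A_2)=\Tr A_1-\Tr A_2$. This functional is cyclic. Inserting
(\ref{p}) and its backward counterpart, we find that (\ref{TC}) says
\be
\sum_Ee^{-\beta E}\,
\tau[P_{E+w}(\lam_f)\,{\cal U}P_E(\lam_0)\,{\cal U}^\dagger]=0
\qquad\mbox{for all }w.
\ee{Dir}
A series $\sum_Ec_Ee^{-\beta E}$ over the spectrum that converges absolutely
for $\beta>0$ and vanishes on an interval has only zero coefficients. Indeed,
it vanishes for all $\beta>0$ by analyticity, and the limit $\beta\to\infty$
isolates the coefficients one after another. For a given protocol, (\ref{TC})
therefore holds on an interval of temperatures if and only if
\be
\tau[P_F(\lam_f)\,{\cal U}P_E(\lam_0)\,{\cal U}^\dagger]=0
\qquad\mbox{for all }E,F.
\ee{crit}
Condition (\ref{MR}) states that the two blocks of the family $K(\lam)$ are
unitarily equivalent, and so it implies (\ref{crit}).

From now on we assume (\ref{crit}) for all cyclic step protocols. Taking
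${\cal U}=1$ gives $\tau[P_E(\lam)]=0$, so the two blocks have the same
eigenvalues and multiplicities for each $\lam$. We fix a reference point
$\lam_*$ such that, with $K=K(\lam_*)$ and $P_E=P_E(\lam_*)$,
\be
P_EV_aP_E\in\CC P_E\qquad\mbox{for all }E,a.
\ee{first}
In case (i), $K(\lam)$ is a self-adjoint holomorphic family of type (A) with
compact resolvent. It therefore has a complete orthonormal set of eigenvectors
which, together with their eigenvalues, are analytic in $\lam$
\cite[theorem VII.3.9]{Kato}. Two branches of eigenvalues either coincide or
meet at no more than countably many points. We take $\lam_*$ different from
all these points, and the Hellmann-Feynman formula gives (\ref{first}).

In case (ii) we take a point where the number of distinct eigenvalues of
$K(\lam)$ is maximal. No level splits near this point, so the first- and
second-order operators of degenerate perturbation theory are multiples of
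$P_E$. Besides (\ref{first}) we thus have
\be
\sum_{F\ne E}\frac{P_EVP_FVP_E}{E-F}\in\CC P_E
\ee{second}
for every real linear combination $V$ of $V_1$ and $V_2$. In case (iii) we
take a point where $H(\lam)$ has simple spectrum. Each level of $K$ then
contains one state of each block. Their energies agree for $\lam$ near
$\lam_*$, and the Hellmann-Feynman formula again gives (\ref{first}).

Next we decompose the couplings according to Bohr frequencies,
\be
V_{a,\om}=\sum_EP_{E+\om}V_aP_E,\qquad V_{a,\om}^\dagger=V_{a,-\om}.
\ee{Vw}
These operators preserve the space of finite linear combinations of
eigenvectors of $K$. On this space they generate a complex Lie algebra
$\Lg=\bigoplus_\om\Lg_\om$, closed under adjoints, where an element $X$ of
$\Lg_\om$ has {\it frequency} $\om$, that is, $XP_E=P_{E+\om}X$. We put
$\Lm=\bigoplus_{\om\ne0}\Lg_\om$. Each $\xi\in\Lm$ has finitely many nonzero
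components $\xi_\om$. The algebra $\Lg$ is spanned by the generators and by the
commutators $[V_{a,\om},X]$ with $X\in\Lg$. By (\ref{first}), $V_{a,0}$ is a
scalar on each level and commutes with $\Lg_0$. Hence the finite-dimensional
space $\La_E=\CC P_E+P_E\Lg_0$ satisfies
\be
\La_E=\CC P_E+\sum_a\sum_{\om\ne0}P_E\,[V_{a,\om},\Lg_{-\om}].
\ee{aE}

Consider the Hilbert-Schmidt operators $Y$ for which
$\tau(P_F\,{\cal U}Y{\cal U}^\dagger)=0$ for all $F$ and all step propagators
${\cal U}$. They form a closed linear space ${\cal L}$, which contains every
$P_E$ by (\ref{crit}). Since a step can be added at the start of any protocol,
${\cal L}$ is invariant under $Y\mapsto e^{-itK(\lam)}Ye^{itK(\lam)}$ for
$t\ge0$. Suppose that $Y\in{\cal L}$ has frequency $\nu$ and connects only
finitely many levels. The eigenvectors of $K$ lie in the domain of every
$K(\lam)$, so we may differentiate at $t=0$. Varying $\lam$, we obtain
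$[V_a,Y]\in{\cal L}$. Then ${\cal L}$ also contains the Hilbert-Schmidt limit
\be
\lim_{T\to\infty}\frac1T\int_0^Tdt\;e^{i(\nu+\om)t}\,
e^{-itK}[V_a,Y]e^{itK}=[V_{a,\om},Y].
\ee{mean}
This operator again has a definite frequency and connects finitely many
levels. Iterating from $Y=P_E$ and using the Jacobi identity, we find
\be
\tau\big(P_F\,[X_m,\dots[X_2,[X_1,P_E]]\dots]\big)=0
\qquad\mbox{for all }X_j\in\Lg .
\ee{nest}

The main task is to pass from nested commutators to products. We call a
product $W$ of elements of $\Lg$ with definite frequencies a {\it word}, and
define
\be
\langle W\rangle=\sum_Ee^{-\beta E}\,\tau(P_EWP_E).
\ee{av}
Relative boundedness gives $\|V_aP_E\|\le\mbox{const}\,(1+|E|)$. Therefore
$\|WP_E\|$ grows at most polynomially in $E$, and the series converges
absolutely for all $\beta>0$. For $X\in\Lg_\om$, cyclicity of $\tau$ yields
$\langle WX\rangle=e^{\beta\om}\langle XW\rangle$, so that
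\be
\langle XW\rangle=\frac{\langle[X,W]\rangle}{1-e^{\beta\om}}
\qquad(\om\ne0).
\ee{rec}
We shall prove by induction on $n$ the statement
\be
\fl (S_n)\qquad\tau(P_EZ_1\cdots Z_k)=0\qquad
\mbox{for all $E$, all $k\le n$ and all }Z_j\in\Lg_0 .
\ee{Sn}
We already know $(S_0)$. Let $n\ge1$ and assume $(S_{n-1})$.

Give a factor of zero frequency the weight $2$, any other factor the weight
$1$, and a word the sum of the weights of its factors. Replacing two factors
by their commutator preserves the weight if they have opposite nonzero
frequencies, and lowers it otherwise. If a word contains a factor of nonzero
frequency, we can commute this factor to the front and apply (\ref{rec}). This
expresses the average through words with fewer factors and no larger weight.
After finitely many repetitions only factors from $\Lg_0$ remain. Thus
$(S_{n-1})$ implies
\be
\langle W\rangle=0\qquad\mbox{for all words of weight less than }2n.
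\ee{low}
In the average of a word of weight exactly $2n$, factors from $\Lg_0$ can
therefore be moved freely, and only commutators between opposite frequencies
contribute to (\ref{rec}). For such words, iteration of (\ref{rec}) is Wick's
theorem: the average of a product of $2n$ elements of $\Lm$ is the sum, over
all pairings, of the averaged product of the contractions
\be
c(\xi,\eta)=\sum_{\om\ne0}\frac{[\xi_\om,\eta_{-\om}]}{1-e^{\beta\om}}
\in\Lg_0 ,
\ee{con}
where $\xi$ is the member of the pair that stands on the left.

We now put $m=2n$ and $X_1=\dots=X_{2n}=\xi\in\Lm$ in (\ref{nest}), multiply
by $e^{-\beta(E+F)/2}$, and sum over $E$ and $F$. With
$\tilde\xi=\sum_\om e^{-\beta\om/2}\xi_\om$ this gives
\be
\eqalign{
0&=\sum_{k=0}^{2n}{2n\choose k}
\big\langle(-\xi)^{2n-k}\,\tilde\xi^{\,k}\big\rangle\\
&=(2n-1)!!\;\big\langle\big(c(\xi,\xi)+c(\tilde\xi,\tilde\xi)
-2c(\xi,\tilde\xi)\big)^n\big\rangle\\
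&=(2n-1)!!\;\Big\langle\Big(-2\sum_{\om>0}\tanh(\beta\om/4)\,
[\xi_\om,\xi_{-\om}]\Big)^n\Big\rangle .
}
\ee{wick}
For the second line, note that the binomial sum runs over all ways of
labelling $2n$ places by $-\xi$ or $\tilde\xi$. In each of the $(2n-1)!!$
pairings the labels of the pairs are then summed independently. The third line
follows from (\ref{con}) and $\coth z-1/\sinh z=\tanh(z/2)$. The components
$\xi_\om$ with $\om>0$ can be rescaled at will, which removes the hyperbolic
tangents. The resulting identity holds for all $\beta$, and hence level by
level:
\be
\tau\big(P_E\,\mu(\xi)^n\big)=0\quad\mbox{for all }\xi\in\Lm,\qquad
\mu(\xi)=\sum_{\om>0}[\xi_\om,\xi_{-\om}].
\ee{mu}

The quadratic map $\mu:\Lm\to\Lg_0$ has the differential
\be
d\mu_\xi(\eta)=\sum_{\om\ne0}\mbox{sgn}(\om)\,[\xi_\om,\eta_{-\om}].
\ee{dmu}
Suppose that for each $E$ there is a $\xi\in\Lm$ with
\be
\CC P_E+P_E\,d\mu_\xi(\Lm)=\La_E .
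\ee{rank}
By the implicit function theorem, applied on a finite-dimensional subspace of
$\CC\oplus\Lm$, the operators $zP_E+P_E\mu(\xi')$ with $z\in\CC$ and
$\xi'\in\Lm$ then cover an open subset of $\La_E$. The polynomial
$A\mapsto\tau(A^n)$ vanishes on these operators by (\ref{mu}) and $(S_{n-1})$,
so it vanishes on all of $\La_E$. By $(S_{n-1})$ the form
$\tau(P_EZ_1\cdots Z_n)$ is symmetric in the $Z_j$, and polarization gives
$(S_n)$. The induction is therefore complete once (\ref{rank}) has been
verified.

In case (i), finitely many frequencies suffice in (\ref{aE}) because $\La_E$
has finite dimension. Let $\xi$ be the sum of the corresponding $V_{1,\om}$.
Comparison of (\ref{aE}) with (\ref{dmu}) gives (\ref{rank}).

In case (iii) we use (\ref{mu}) with $n=1$, which rests only on $(S_0)$. It
shows that $\tau(P_E[X,X'])=0$ for $X\in\Lg_\om$, $X'\in\Lg_{-\om}$ and
$\om\ne0$. By (\ref{aE}), $\tau$ vanishes on $\La_E$. The elements of $\La_E$
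are diagonal $2\times2$ matrices, and $\tau$ is the difference of their
entries. Hence $\La_E=\CC P_E$, and (\ref{rank}) holds.

Case (ii) needs the second-order condition (\ref{second}). We introduce
\be
\fl x=\sum_{\om\ne0}|\om|^{-1/2}V_{1,\om},\qquad
y=\sum_{\om\ne0}|\om|^{-1/2}V_{2,\om},\qquad
J\xi=\sum_{\om\ne0}\mbox{sgn}(\om)\,\xi_\om .
\ee{xy}
The operators $x,y\in\Lm$ are Hermitian, $J^2=1$, and $[k,J\xi]=J[k,\xi]$ for
$k\in\Lg_0$. For $V=uV_1+vV_2$ the operator in (\ref{second}) equals
$P_E\,\mu(ux+vy)$. Its mixed term shows that $d\mu_x(y)$ is a scalar on each
level and thus commutes with $\Lg_0$. The ordinary trace form $\Tr(XX')$ is
nondegenerate on $\Lg_0$ and on $\Lm$, since both spaces are closed under
adjoints. For $k\in\Lg_0$ one has
\be
\Tr\big(k\,d\mu_\xi(\eta)\big)=\Tr\big((J[k,\xi])\,\eta\big).
\ee{dual}
It follows that $d\mu_\xi(\Lm)$ is the orthogonal complement in $\Lg_0$ of
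$\Ls(\xi)=\{k\in\Lg_0:[k,\xi]=0\}$. Put $\Lc=\Ls(x)\cap\Ls(y)$, which is
contained in $\Ls(x+tJy)$ for all $t\in\CC$. We claim that the two spaces are
equal for some $t$. Then $d\mu_{x+tJy}(\Lm)=d\mu_x(\Lm)+d\mu_y(\Lm)$, and
(\ref{rank}) follows from (\ref{aE}).

If the claim were false, the linear map $k\mapsto[k,x+tJy]$ would have a
nonzero kernel for every $t$ on a fixed complement of $\Lc$ in $\Lg_0$. It
would then have one over the field of rational functions of $t$. Clearing
denominators and common powers of $t$, we would get a polynomial solution
$k_0+tk_1+\cdots$ with $k_0\notin\Lc$. The two lowest orders read
\be
[k_0,x]=0,\qquad J[k_1,x]=-[k_0,y].
\ee{orders}
Since $x$ is Hermitian, $k_0^\dagger$ also commutes with $x$, and hence with
each $x_\om$. Using first that $d\mu_x(y)$ commutes with $k_0^\dagger$, and
then (\ref{dual}) and (\ref{orders}), we obtain
\be
\eqalign{
0&=\Tr\big(k_1[k_0^\dagger,d\mu_x(y)]\big)
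=\Tr\big(k_1\,d\mu_x([k_0^\dagger,y])\big)\\
&=-\Tr\big([k_0,y]\,[k_0^\dagger,y]\big)
=\Tr\big([k_0,y]\,[k_0,y]^\dagger\big).
}
\ee{pos}
Thus $[k_0,y]=0$ and $k_0\in\Lc$, a contradiction. This proves (\ref{rank}) in
case (ii).

In all three cases $(S_n)$ now holds for every $n$. By (\ref{low}), all words
have zero average at all temperatures, and so $\tau(P_EWP_E)=0$. The operators
$P_FWP_E$, with the empty word included, span a $*$-algebra of finite-rank
operators $A=A_1\oplus A_2$ on which $\Tr A_1=\Tr A_2$. Applied to the powers
of $A^\dagger A$, this shows that $A_1$ and $A_2$ have the same nonzero
singular values, with multiplicities. The property persists in the norm
closure, which is a $C^*$-algebra of compact operators. Such an algebra is a
direct sum of full algebras of compact operators, and each of its
nondegenerate representations is a direct sum of copies of the defining
representations of the summands \cite[section 1.4]{Arv}. The number of copies
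is the rank of the operator that represents a minimal projection of the
summand. The representations $A\mapsto A_1$ and $A\mapsto A_2$ are
nondegenerate because $\sum_EP_E=1$, and they give each projection the same
rank. They are therefore intertwined by a unitary $R:{\cal H}\to{\cal H}'$.

In particular, $R$ intertwines the two blocks of every $P_E$ and of every
$P_FV_aP_E$. Hence it intertwines the blocks of $K$ and, by relative
boundedness, those of $V_a$ on the whole domain. This means that
$RH(\lam)R^{-1}=CH'(\lam)C$, so $\Theta=CR$ satisfies (\ref{MR}). We have
arrived at the following theorem.

\medskip\noindent
{\bf Theorem 1.} {\it In each of the cases (i), (ii) and (iii) the following
statements are equivalent: (a) the Tasaki-Crooks relation (\ref{TC}) holds for
all cyclic step protocols in $\Lambda$ and all $\beta$ in some open interval;
(b) it holds for all step protocols in $\Lambda$ and all $\beta>0$; (c) there
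is an antiunitary operator $\Theta$ satisfying (\ref{MR}).}
\medskip

Once (c) is known, the relation extends to continuously varying forces by the
usual argument \cite{AG,CHT}. Since $\Lambda$ may be arbitrarily small, weak
cyclic driving already decides whether it holds for strong driving. For a
single force the theorem needs no assumption on degeneracies, conserved
quantities or dimension: up to unitary equivalence, the time-reversed system is
the only one that can serve as the backward system. Taking $H'=C\tilde HC$, one
also sees that two families $H$ and $\tilde H$ with the same partition
functions and the same forward work statistics are unitarily equivalent in
cases (i)--(iii).

We turn to three forces. Let $a_1,a_2,b_1,\dots,b_8$ be Majorana operators on
$\CC^{32}$, that is, anticommuting Hermitian operators with square one. The
parity $\Gamma=ia_1a_2b_1\cdots b_8$ is Hermitian, has square one, and
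anticommutes with each of them. We set
\be
\eqalign{
A_j=ia_1b_j\quad(j=1,2,3),\qquad A_4=ia_1(b_4+b_5)/\sqrt2,\\
B_j=ia_2b_{j+4},\qquad M_j=A_j+2B_j\quad(j=1,\dots,4),\\
h(\lam)=M_4+\lam^1M_1+\lam^2M_2+\lam^3M_3 .
}
\ee{ex}
The operator $h(\lam)$ commutes with $\Gamma$. Let $h_\pm(\lam)$ be its
restrictions to the sixteen-dimensional spaces $\Gamma=\pm1$, and take
$H=H'=h_+$.

The substitution $a_j\mapsto a_j$, $b_j\mapsto-b_j$ extends to an antilinear
$*$-automorphism of the full matrix algebra, and so is implemented by an
antiunitary operator. This operator commutes with $h(\lam)$ and reverses the
sign of $\Gamma$. Consequently $Ch_+C$ is unitarily equivalent to $h_-$. We may
then identify $K(\lam)$ with $h(\lam)$ and $\tau(\cdot)$ with
$\Tr(\Gamma\,\cdot)$. Now $h(\lam)=ia_1b+ia_2b'$, where $b$ and $b'$ are real
linear combinations of the $b_j$. Being a polynomial in $h(\lam_f)$, the
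projection $P_F(\lam_f)$ is an even polynomial in four real linear
combinations of Majorana operators. The same is true of
${\cal U}P_E(\lam_0){\cal U}^\dagger$, because a quadratic Hamiltonian only
rotates the Majorana operators among themselves. In a space of ten dimensions
there is a normalized combination $\gamma$ orthogonal to all eight. It commutes
with $N=P_F(\lam_f)\,{\cal U}P_E(\lam_0)\,{\cal U}^\dagger$ and anticommutes
with $\Gamma$, so that
\be
\Tr(\Gamma N)=\Tr(\gamma\Gamma N\gamma)=-\Tr(\Gamma N)=0 .
\ee{zero}
This is the criterion (\ref{crit}). The argument applies equally to piecewise
continuous protocols.

Suppose now that an antiunitary operator $\Theta$ on the space $\Gamma=1$
commutes with all $h_+(\lam)$. It then commutes with every polynomial in
$M_1,\dots,M_4$ with real coefficients. The operators $A_j$ and $B_j$ commute
and have square one, and the four numbers $\pm1\pm2$ are distinct. Hence $A_j$
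and $B_j$ are real polynomials in $M_j$. Moreover,
$(A_4\pm B_1A_4B_1)/\sqrt2$ equal $ia_1b_4$ and $ia_1b_5$, respectively. Thus
$\Theta$ commutes with
\be
A_1A_2A_3\,(ia_1b_4)(ia_1b_5)\,B_2B_3B_4=\pm a_1a_2b_1\cdots b_8=\mp i\Gamma .
\ee{word}
On the space $\Gamma=1$ this is multiplication by $\mp i$, which no
antiunitary operator commutes with. We have shown:

\medskip\noindent
{\bf Theorem 2.} {\it The sixteen-state system $H=H'=h_+$, driven by three
forces, obeys the Tasaki-Crooks relation for all piecewise continuous
protocols and all temperatures. No antiunitary operator commutes with
$H(\lam)$ for all $\lam$ in a nonempty open set.}
\medskip

The number of forces in case (ii) is therefore optimal. Nor can twofold
degeneracy be admitted in case (iii). To see this, take six Majorana operators
$c_0,\dots,c_5$, the parity $\Gamma=ic_0\cdots c_5$, and
$h(\lam)=ic_0(c_5+\sum_{a=1}^4\lam^ac_a)$. Each of $h_\pm(\lam)$ has two doubly
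degenerate levels. Equation (\ref{zero}) applies again, since $N$ now involves
at most four of six directions. Hence $H=h_+$ and $H'=Ch_-C$ obey (\ref{TC}).
But $\prod_{a=1}^5(ic_0c_a)=\pm\Gamma$ takes opposite values in the two
sectors, so they are not unitarily equivalent and (\ref{MR}) fails. We have not
decided whether the converse holds for two forces in an infinite-dimensional
space when $H(\lam)$ has degenerate levels for every $\lam$.

The implication from (c) to (b) is the known theorem
\cite{Ta,TH,AG,CHT}, in the form given by Campisi \cite{Ca} following work on
generalized time reversals in magnetic fields \cite{BCR,CRB}. Weaker relations
for transport that do not need microreversibility are due to F\"orster and
B\"uttiker \cite{FB}. We know of two results close to the converse. Miyazaki,
Kuroiwa and Murao \cite{MKM} show that a time-independent Hamiltonian commutes
with a given $\Theta$ if direct and reversed transition probabilities agree for
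all pairs of states, and they remark that this need not follow when only
energy eigenstates are compared. Burgarth and Yuasa \cite{BY} identify a
finite-dimensional, fully controllable system from its measurement statistics
up to a unitary transformation. Combined with (\ref{crit}), their result gives
the converse for such systems. The passage to nested commutators is standard in
that setting, see also \cite{AD}. Among the tools used here, the recursion
(\ref{rec}) is Gaudin's \cite{Ga}, (\ref{dual}) is the usual property of a
moment map \cite{GS}, and the construction of $R$ is a version of Specht's
trace criterion \cite{Sp}. Time reversals that change the fermion parity are
familiar from the work of Fidkowski and Kitaev \cite{FK}.

\begin{thebibliography}{99}
\bibitem{Ja} Jarzynski C 1997 {\it Phys. Rev. Lett.} {\bf 78} 2690
\bibitem{Cr} Crooks G E 1999 {\it Phys. Rev.} E {\bf 60} 2721
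\bibitem{Ku} Kurchan J 2000 A quantum fluctuation theorem {\it Preprint}
cond-mat/0007360
\bibitem{Ta} Tasaki H 2000 Jarzynski relations for quantum systems and some
applications {\it Preprint} cond-mat/0009244
\bibitem{TH} Talkner P and H\"anggi P 2007 {\it J. Phys. A: Math. Theor.}
{\bf 40} F569
\bibitem{AG} Andrieux D and Gaspard P 2008 {\it Phys. Rev. Lett.} {\bf 100}
230404
\bibitem{CHT} Campisi M, H\"anggi P and Talkner P 2011 {\it Rev. Mod. Phys.}
{\bf 83} 771
\bibitem{Ca} Campisi M 2023 False Onsager relations {\it Preprint}
arXiv:2301.01645
\bibitem{Kato} Kato T 1976 {\it Perturbation Theory for Linear Operators} 2nd
edn (Berlin: Springer)
\bibitem{Arv} Arveson W 1976 {\it An Invitation to $C^*$-Algebras} (New York:
Springer)
\bibitem{BCR} Bonella S, Ciccotti G and Rondoni L 2014 {\it EPL} {\bf 108}
60004
\bibitem{CRB} Coretti A, Rondoni L and Bonella S 2020 Fluctuation relations
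for systems in constant magnetic field {\it Preprint} arXiv:2005.03927
\bibitem{FB} F\"orster H and B\"uttiker M 2008 {\it Phys. Rev. Lett.}
{\bf 101} 136805
\bibitem{MKM} Miyazaki J, Kuroiwa K and Murao M 2026 Dynamical resource theory
of time-reversal symmetry breaking {\it Preprint} arXiv:2609.36408
\bibitem{BY} Burgarth D and Yuasa K 2012 {\it Phys. Rev. Lett.} {\bf 108}
080502
\bibitem{AD} Albertini F and D'Alessandro D 2006 Analysis and identification
of quantum dynamics using Lie algebra homomorphisms and Cartan decompositions
{\it Preprint} quant-ph/0606057
\bibitem{Ga} Gaudin M 1960 {\it Nucl. Phys.} {\bf 15} 89
\bibitem{GS} Guillemin V and Sternberg S 1984 {\it Symplectic Techniques in
Physics} (Cambridge: Cambridge University Press)
\bibitem{Sp} Specht W 1940 {\it Jahresber. Deutsch. Math.-Verein.} {\bf 50} 19
\bibitem{FK} Fidkowski L and Kitaev A 2011 {\it Phys. Rev.} B {\bf 83} 075103
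\end{thebibliography}
\end{document}
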